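\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathcal G}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Exact Constructions for the No-$(k+1)$-in-Line Problem\\ on Grids of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n)$ be the largest number of points of the $n\times n$ grid with at most $k$ on any line. Counting by rows gives $f_k(n)\le kn$. Equality is known for every $k\ge3$ once $n$ exceeds an unspecified constant, and for all $n\ge k$ once $k\ge10^{37}$.

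We prove that $f_k(n)=kn$ whenever $n\ge k\ge41$. For $n\le k(k-3)$ we give an explicit construction from monotone staircases. For larger $n$ we repair a random regular set by switchings, and a single first moment estimate shows that the repair succeeds.
\end{abstract}

\section{Introduction}

Dudeney's no-three-in-line problem asks how many points of an $n\times n$ grid can be chosen with no three collinear. The answer is at most $2n$. Hall, Jackson, Sudbery and Wild \cite{HJSW} found $1.5n-o(n)$ such points in 1975, and their constant has only just been improved. Prellberg \cite{Pre} gives a computer-assisted proof for $1.5050371$ and reports related claims of up to $1.54509$. This paper concerns the version in which more points are allowed on a line.

\begin{definition}
We write $f_k(n)$ for the largest size of a subset of the $n\times n$ grid that meets every line in at most $k$ points.
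\end{definition}

Clearly $f_k(n)\le kn$, and equality requires $n\ge k$. Kov\'acs, Nagy and Szab\'o \cite{KNS1} first proved equality when $k$ is not too small in terms of $n$. For fixed $k$ they used random unions of modular hyperbolae, and their main result implies the following.

\begin{theorem}[Kov\'acs, Nagy, Szab\'o \cite{KNS2}]\label{thm:KNS}
For every $k\ge2$ there is an $N_k$ such that, for $n\ge N_k$, we have $f_k(n)>(k-2)n$ if $k$ is even and $f_k(n)>(k-3)n$ if $k$ is odd.
\end{theorem}

Two exact results followed.

\begin{theorem}[Grebennikov, Kwan \cite{GK}]\label{thm:GK}
If $n\ge k\ge10^{37}$, then $f_k(n)=kn$.
\end{theorem}

\begin{theorem}[Ghosal, Goenka, Grebennikov, Keevash, Kwan, Pham \cite{six}]\label{thm:six}
There is an absolute constant $n_0$ such that $f_k(n)=kn$ whenever $k\ge3$ and $n\ge\max\{n_0,k\}$.
\end{theorem}

The constant $n_0$ comes from an asymptotic theorem on hypergraph matchings and is not specified. Thus $10^{37}$ is, to our knowledge, the smallest threshold for $k$ beyond which the problem has been solved on every grid. Our main result lowers this threshold to $41$.

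\begin{theorem}\label{thm:main}
If $n\ge k\ge41$, then $f_k(n)=kn$.
\end{theorem}

For $k\ge41$ this removes both the loss in Theorem~\ref{thm:KNS} and the assumption that $n$ is large in Theorems~\ref{thm:KNS} and~\ref{thm:six}. We do not reach the full range $n\ge k\ge3$, and we prove nothing new for $k=2$. Theorem~\ref{thm:main} is the union of the next two statements.

\begin{theorem}\label{thm:large}
If $k\ge41$ and $n>k(k-3)$, then $f_k(n)=kn$.
\end{theorem}

\begin{theorem}\label{thm:small}
If $k\ge37$ and $k\le n\le k(k-3)$, then an explicit construction gives $f_k(n)=kn$.
\end{theorem}

Let us compare the method with earlier work. The idea of relieving the diagonals by giving different densities to the blocks of a random regular set is from \cite{KNS1}. The switching that trades one point for two was used by Luria and Simkin \cite{LS} for the $n$-queens problem, and by the authors of \cite{six} to complete an almost optimal set. They prove that switchings are available by using pseudorandomness. We need only that a line meets each row and each column at most once, so that one global count controls all rows and columns together. This lets us repair a defect of linear size, with explicit constants. The proofs do not use the theorems quoted above, and the numerical work consists of evaluating elementary functions.

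\paragraph{Outline of the paper}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:random} we describe the randomised construction and prove Theorem~\ref{thm:large}, apart from one expectation that is estimated in Section~\ref{sec:cost}. Section~\ref{sec:explicit} contains the proof of Theorem~\ref{thm:small}. The remaining cases are discussed in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Grids and secants}

Let $\cG_n=\{0,\dots,n-1\}^2$. A subset of $\cG_n$ is \emph{$k$-regular} if it has exactly $k$ points in each row and each column. Following \cite{KNS2}, a \emph{secant} is a line containing at least two points of $\cG_n$, and it is \emph{generic} if it is neither horizontal nor vertical. A generic secant has a unique direction $(u,v)$ with coprime integers $u\ne0$ and $v\ge1$. Its \emph{modulus} is $a=\max\{|u|,v\}$. Lines of modulus $1$ are called \emph{diagonals}.

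There are $2$, $4$ and $8$ generic directions of modulus $1$, $2$ and $3$, respectively, and at most $4a$ of modulus $a$ in general. Each direction of modulus $a$ has fewer than $2an$ secants, since $vx-uy$ takes fewer than $2an$ values on $\cG_n$. Each of these secants contains at most $\lceil n/a\rceil\le 2n/a$ grid points.

\subsection{Standard tools}

We use the following well-known facts.
\begin{enumerate}
\item \emph{Matrix rounding.} A real matrix with integer row and column sums is a convex combination of integer matrices with the same sums, each obtained by rounding every entry up or down. This follows from the total unimodularity of bipartite incidence matrices.
\item \emph{Maclaurin's inequality.} If $d_1,\dots,d_L\ge0$ have mean $\bar d$, then $\sum_{|J|=j}\prod_{i\in J}d_i\le\binom Lj\bar d^{\,j}$.
\item \emph{Hoeffding's lemma} \cite{Hoe}. If a random variable $X$ takes values in an interval of length $b$, then $\EE e^{tX}\le\exp(t\,\EE X+t^2b^2/8)$.
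\item \emph{Queens} (see \cite{BS}). For $r\ge4$ there is a $1$-regular subset of $\cG_r$ with at most one point on each diagonal.
\end{enumerate}

\section{Randomised construction for $n>k(k-3)$}\label{sec:random}

In this section and the next, $k\ge41$ and $n>k(k-3)$. Let $m$ be the integer with $|5m-n|\le2$. Then
\begin{equation}\label{eq:sizes}
n\ge1559,\qquad m\ge312,\qquad m\le0.2003\,n,\qquad n\le5.01\,m.
\end{equation}

\subsection{A random regular set}

Divide $\cG_{5m}$ into $25$ blocks of size $m\times m$. The point $(x,y)$ lies in \emph{block column} $i=\lfloor x/m\rfloor$ and \emph{block row} $j=\lfloor y/m\rfloor$. We give it the weight $w(x,y)=W_{ij}$, where
\[
(W_{ij})_{i,j=0}^4=\begin{pmatrix}
0&5&4&5&0\\ 5&2&0&2&5\\ 4&0&6&0&4\\ 5&2&0&2&5\\ 0&5&4&5&0
\end{pmatrix}.
\]
This matrix has all the symmetries of the square. Its rows and columns sum to $14$, while its diagonals sum to at most $10$.

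\begin{construction}[Random regular set]\label{con:random}
For $\rho=0,\dots,m-1$ choose independent random roundings $D^\rho$ of $\frac k{14}W$, with all row and column sums equal to $k$ and with $\EE D^\rho=\frac k{14}W$. In block column $i$, go through the rows in order, and give row $jm+\rho$ the next $D^\rho_{ij}$ columns in cyclic order. Finally, permute the $m$ columns of each block column uniformly at random, independently of all other choices. Call the resulting set $R$.
\end{construction}

We have $D^\rho_{ij}\le m$, and each block column receives $km$ points. Hence $R$ is a $k$-regular subset of $\cG_{5m}$. For a generic line $\ell$ put
\[
s_\ell=|R\cap\ell|,\qquad \lambda_\ell=\frac{k}{14m}\sum_{(x,y)\in\ell\cap\cG_{5m}}w(x,y).
\]

\begin{lemma}[Moment bound]\label{lem:moment}
For every generic line $\ell$ and every $t\ge0$,
\[
\EE(1+t)^{s_\ell}\le\exp\Big(t\lambda_\ell+\frac{25t^2}{8m}\Big).
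\]
\end{lemma}

\begin{proof}
Condition on the matrices $D^\rho$, and consider one block column. Suppose that it contains $L\le m$ points of $\ell$. These lie in distinct rows and distinct columns. Let their rows receive $d_1,\dots,d_L$ points in this block column. A given set $J$ of $j$ of the $L$ points lies in $R$ with probability at most
\[
\frac{\prod_{i\in J}d_i}{m(m-1)\cdots(m-j+1)}.
\]
Let $s$ be the number of the $L$ points that lie in $R$. By Maclaurin's inequality,
\[
\EE\binom sj\le\frac{\binom Lj\bar d^{\,j}}{m(m-1)\cdots(m-j+1)}\le\frac1{j!}\Big(\frac{L\bar d}{m}\Big)^j .
\]
Multiplying by $t^j$ and summing gives $\EE(1+t)^s\le\exp(t\sum_id_i/m)$.

The block columns are conditionally independent. So the conditional expectation of $(1+t)^{s_\ell}$ is at most $e^{t\Lambda}$, where $\Lambda$ is the sum of the five quantities $\sum_i d_i/m$. We have $\EE\Lambda=\lambda_\ell$. At most five points of $\ell\cap\cG_{5m}$ have $y\equiv\rho\pmod m$, so the contribution of $D^\rho$ to $\Lambda$ lies in an interval of length $5/m$. Now apply Hoeffding's lemma to these $m$ independent contributions.
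\end{proof}

\subsection{Completion by switchings}

The following function bounds the probability that a secant with $s$ points fills up during the repair.

\begin{definition}\label{def:psi}
Let $\beta=12/7$, let $Y$ be a Poisson variable of mean $\beta$, and let $\mu_a=\min\{\beta,800k/a\}$. For a generic secant $\ell$ of modulus $a$ and for $0\le s\le k$, put
\[
\psi_\ell(s)=\begin{cases}
\PP(s+Y\ge k),&\text{if }a\le3,\\[2pt]
\min\Big\{1,\ \inf\limits_{t\ge0}\,(1+t)^{s-k+1}\exp\big(\mu_a(t+\tfrac{t^2}{2k})\big)\Big\},&\text{if }a\ge4.
\end{cases}
\]
For any integer $s\ge0$, the \emph{cost} of $s$ points on $\ell$ is
\[
\varphi_\ell(s)=\psi_\ell(\min\{s,k\})+\tfrac35\max\{0,s-k\}.
\]
\end{definition}

All sums over $\ell$ below run over generic secants of $\cG_n$.

\begin{lemma}[Completion]\label{lem:completion}
Let $S\subseteq\cG_n$ have at most $k$ points on every line, and put $T=kn-|S|$. If
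\begin{equation}\label{eq:criterion}
\sum_\ell\psi_\ell(|S\cap\ell|)\le F_0:=0.495\,n-k-8-\tfrac35T,
\end{equation}
then $f_k(n)=kn$.
\end{lemma}

\begin{proof}
List columns $x_1,\dots,x_T$ and rows $y_1,\dots,y_T$ so that each column and each row appears as many times as it is short of $k$ points. We modify $S$ in at most $T$ steps. In step $i$ we choose a point $(x,y)$ of the current set and replace it by $(x_i,y)$ and $(x,y_i)$. This adds one point to column $x_i$ and one to row $y_i$, and preserves all other row and column counts.

Let $X_\ell$ be the number of points added on $\ell$ so far, ignoring removals. Call $\ell$ \emph{saturated} if $|S\cap\ell|+X_\ell$ is at least $k$ (for modulus at most $3$) or at least $k-1$ (for modulus at least $4$). Let $F$ be the current number of saturated secants. In step $i$, a point $(x,y)$ of the current set is \emph{admissible} if
\begin{enumerate}
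\item[(a)] $x\ne x_i$, $y\ne y_i$, and neither new point is in the current set;
\item[(b)] neither new point lies on a saturated secant;
\item[(c)] the line through the two new points has modulus at least $4$.
\end{enumerate}
Using an admissible point keeps at most $k$ points on every line.

Condition (a) excludes the points of at most $k$ columns and $k$ rows. A generic secant meets row $y_i$ and column $x_i$ at most once each, so (b) excludes the points of at most $F$ columns and $F$ rows. The line in (c) has the same modulus as the line through $(x,y)$ and $(x_i,y_i)$, so (c) excludes the points of $14$ lines. Each of these lines contains at most $k$ points. Hence there are at least
\[
kn-T-k(2k+2F+14)
\]
admissible points. Since $\frac76+\frac1k\le\frac65$, this is at least $kN$ whenever $F\le F_0$, where
\[
N=\tfrac76T+2+\tfrac{n}{100}.
\]
As long as $F\le F_0$, perform the next step with a uniformly random admissible point. Stop if $F>F_0$ or if all $T$ steps are done.

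Fix $\ell$, of modulus $a$, and let $\xi_i\in\{0,1,2\}$ be the number of points added on $\ell$ in step $i$. Put $\xi_i=0$ after stopping. The point $(x,y_i)$ lies on $\ell$ for at most one $x$, and $(x_i,y)$ lies on $\ell$ for at most one $y$. Therefore, conditionally on the past,
\begin{equation}\label{eq:step}
\EE\xi_i\le\frac2N,\qquad \PP(\xi_i=2)\le\frac1{kN}.
\end{equation}

If $a\le3$, then $\xi_i\le1$ by (c). Since $2/N\le1-e^{-2/(N-2)}$, the final value of $X_\ell$ is stochastically dominated by a Poisson variable of mean $2T/(N-2)\le\beta$.

If $a\ge4$, then \eqref{eq:step} gives, conditionally on the past,
\[
\EE(1+t)^{\xi_i}=1+t\,\EE\xi_i+t^2\,\PP(\xi_i=2)\le\exp\Big(\frac2N\Big(t+\frac{t^2}{2k}\Big)\Big).
\]
Moreover, $\xi_i=0$ unless $\ell$ has a grid point in column $x_i$ or in row $y_i$. This leaves a fixed set of $b\le\min\{T,4kn/a\}$ steps, and $2b/N\le\mu_a$. Hence $\EE(1+t)^{X_\ell}\le\exp(\mu_a(t+t^2/(2k)))$, and we apply Markov's inequality.

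In both cases $\ell$ ends up saturated with probability at most $\psi_\ell(|S\cap\ell|)$. By \eqref{eq:criterion}, some outcome ends with $F\le F_0$. In that outcome all $T$ steps are performed, and the final set has $kn$ points.
\end{proof}

It remains to estimate the cost of $R$. We postpone this computation to Section~\ref{sec:cost}.

\begin{proposition}[Expected cost]\label{prop:cost}
We have $\sum_\ell\EE\varphi_\ell(s_\ell)\le0.424\,n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix an outcome with $\sum_\ell\varphi_\ell(s_\ell)\le0.424\,n$. Since $R$ is $k$-regular and $|5m-n|\le2$, the set $R\cap\cG_n$ has at least $kn-2k$ points. While some line has more than $k$ points, delete one of them. The resulting set $S$ satisfies
\[
|S\cap\ell|\le\min\{s_\ell,k\},\qquad T=kn-|S|\le2k+\sum_\ell\max\{0,s_\ell-k\}.
\]
Each $\psi_\ell$ is nondecreasing, so
\[
\sum_\ell\psi_\ell(|S\cap\ell|)+\tfrac35T\le0.424\,n+\tfrac65k.
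\]
Finally, $\frac{11}5k+8\le\big(\frac{11}{5\cdot38}+\frac8{1559}\big)n<0.064\,n$. Thus \eqref{eq:criterion} holds, and Lemma~\ref{lem:completion} applies.
\end{proof}

\section{Expected cost of the random set: proof of Proposition~\ref{prop:cost}}\label{sec:cost}

We first bound the costs by exponentials, and then treat the secants according to their modulus. The numerical upper bounds below are largest at $k=41$ and $m=312$, where we evaluate them using \eqref{eq:sizes}.

\subsection{Step 1: Bounds for a single secant}

\begin{lemma}\label{lem:majorant}
If $\ell$ has modulus at most $3$, then $\varphi_\ell(s)\le Cz^{s-k}$ for all $s\ge0$ and each of
\[
(z,C)=(7/5,\,1.15),\quad(14/9,\,1.28),\quad(2,\,2.05).
\]
If $\ell$ has modulus $a\ge4$, then for all $s\ge0$ and $t\ge1$,
\[
\varphi_\ell(s)\le(1+t)^{s-k+1}\exp\big(\mu_a(t+\tfrac{t^2}{2k})\big).
\]
\end{lemma}

\begin{proof}
For $s=k+j$ with $j\ge0$, both claims follow from $\varphi_\ell(s)\le1+\frac35j\le1.15\cdot1.4^j$. For $s<k$ the second claim holds by definition. For the first, put $\pi_j=\PP(Y\ge j)$. We need $\pi_jz^j\le C$ for $j\ge1$. We have $\pi_{j+1}\le\beta\pi_j/(j+1)$ and $\beta z<4$, so it suffices to check $j\le3$. Here $\pi_1<0.82$, $\pi_2<0.5112$ and $\pi_3<0.2466$, which give the stated constants.
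\end{proof}

\begin{lemma}\label{lem:load}
A generic secant of modulus $a$ satisfies
\[
\lambda_\ell\le\frac{10k}7\Big(\frac1a+\frac1m\Big)\qquad\text{and}\qquad\lambda_\ell\le\frac{4.3\,k}a.
\]
\end{lemma}

\begin{proof}
For the first bound, the symmetries of $W$ let us assume that the slope lies in $(0,1]$. Then $\ell$ has at most $m/a+1$ points in each block column. Let $M_i$ be their largest weight in block column $i$, or $0$ if there are none. It suffices to show that $\sum_iM_i\le20$.

Consider the points of $\ell$ in block columns $1,2,3$. If none lies in block row $0$ or $4$, then $\sum_iM_i\le5+2+6+2+5=20$. A point in block row $0$ forces $M_0=0$, and a point in block row $4$ forces $M_4=0$. If both occur, the sum is at most $16$. Otherwise we may assume by symmetry that only block row $0$ occurs. Then either $M_3\le2$, or $M_3=5$ and $M_2\le4$. So the sum is at most $5+9+5=19$.

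For the second bound, note that $a<n$. Thus $\ell$ has at most $\lceil(n+2)/a\rceil\le2n/a$ points in $\cG_{5m}$, each of weight at most $6$. Now use $n\le5.01m$.
\end{proof}

\subsection{Step 2: The diagonals}

The two directions are symmetric, so consider the lines $x-y=c$. The sums of $W_{ij}$ over $i-j=d$ are $10$ for $|d|\le3$ and $0$ otherwise. Hence $\lambda_\ell=5k/7$ for $|c|\le3m$, and $\lambda_\ell=\frac{5k}7(1-\frac im)$ for $|c|=3m+i$ with $0\le i\le m$. All other diagonals have $\lambda_\ell=0$.

Take $z=7/5$ and $t=2/5$. The diagonals of one direction with $\lambda_\ell>0$ satisfy
\[
\sum z^{-k}e^{t\lambda_\ell}\le z^{-k}e^{2k/7}\Big(6m+1+2\sum_{i\ge1}e^{-2ki/(7m)}\Big)
\le z^{-k}e^{2k/7}\Big(6m+1+\frac{7m}k\Big)\le0.1248\cdot6.174\,m.
\]
Also $e^{25t^2/(8m)}\le1.002$. By Lemmas~\ref{lem:moment} and~\ref{lem:majorant}, the diagonals contribute at most
\begin{equation}\label{eq:one}
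2\cdot1.15\cdot1.002\,\big(0.1248\cdot6.174\,m+2n\cdot1.4^{-41}\big)<0.356\,n.
\end{equation}

\subsection{Step 3: Modulus two}

By symmetry, consider the lines $x-2y=c$. Let $\tau$ be the piecewise linear function that equals $1$ on $[-1,0]$, vanishes outside $(-2,1)$, and is linear in between. Put $\sigma=i-2j$. Counting the possible values of $y$ shows that the line has at most $\frac m2\tau(\frac cm-\sigma)+\frac12$ points in block $(i,j)$. It has none unless $-2<\frac cm-\sigma<1$.

The sums of $W_{ij}$ over $i-2j=\sigma$, for $\sigma=-8,\dots,4$, are
\[
0,\ 5,\ 9,\ 7,\ 4,\ 2,\ 16,\ 2,\ 4,\ 7,\ 9,\ 5,\ 0.
\]
Any three consecutive terms add up to at most $22$. Therefore
\[
\lambda_\ell\le\frac k{28}\Big(p\Big(\frac cm\Big)+\frac{22}m\Big),
\]
where $p$ is the linear interpolation of the following values at $-9,\dots,4$:
\[
0,\ 5,\ 14,\ 16,\ 11,\ 6,\ 18,\ 18,\ 6,\ 11,\ 16,\ 14,\ 5,\ 0.
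\]
Moreover, $\lambda_\ell=0$ unless $-9m<c<4m$.

Take $z=14/9$ and $t=5/9$. Since $tk/28\ge0.81$, we get
\[
z^{-k}e^{t\lambda_\ell}\le0.0329\,e^{-0.81(18-p(c/m))}.
\]
Integrating over each unit interval in turn gives
\[
\int_{-9}^4e^{-0.81(18-p(\xi))}\,d\xi\le1+2\,(0.0001+0.0054+0.0980+0.0489+0.0009+0.1029)<1.52.
\]
The integrand is monotone and at most $1$ on each of these $13$ intervals. So the corresponding sum over $-9m<c<4m$ is at most $1.52m+13\le1.57m$. Also $e^{25t^2/(8m)}\le1.004$. The four directions contribute at most
\begin{equation}\label{eq:two}
4\cdot1.28\cdot1.004\,\big(0.0329\cdot1.57\,m+4n\,(9/14)^{41}\big)<0.054\,n.
\end{equation}

\subsection{Step 4: Modulus three}

Lemma~\ref{lem:load} gives $\lambda_\ell\le\lambda^*:=0.481k$. By convexity, $e^{\lambda_\ell}\le1+(\lambda_\ell/\lambda^*)e^{\lambda^*}$. In each direction the numbers $\lambda_\ell$ sum to at most $5km$. Take $z=2$ and $t=1$, so that $2^{-k}e^{\lambda^*}\le1.67\cdot10^{-4}$ and $e^{25t^2/(8m)}\le1.011$. The eight directions contribute at most
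\begin{equation}\label{eq:three}
8\cdot2.05\cdot1.011\Big(\frac{5m}{0.481}\cdot1.67\cdot10^{-4}+6n\cdot2^{-41}\Big)<0.006\,n.
\end{equation}

\subsection{Step 5: Modulus at least four}

There are at most $8a^2n$ generic secants of modulus $a$. For $4\le a\le10^4$ take $t=2$ and use $\mu_a\le\beta$. Lemmas~\ref{lem:moment} and~\ref{lem:majorant} give
\[
\EE\varphi_\ell(s_\ell)\le3\exp\Big(\beta\Big(2+\frac2k\Big)+\frac{25}{2m}\Big)3^{-k}e^{2\lambda_\ell}\le105\cdot3^{-k}e^{2\lambda_\ell}.
\]
The first bound of Lemma~\ref{lem:load} now yields the upper bounds in the following table.
\[
\begin{array}{c||c|c|c|c}
\text{modulus}&\lambda_\ell/k&3^{-k}e^{2\lambda_\ell}&\sum8a^2&\text{contribution}\\\hline\hline
a=4&0.362&2.2\cdot10^{-7}&128&0.0030\,n\\
5\le a\le20&0.291&6.4\cdot10^{-10}&22960&0.0016\,n\\
21\le a\le10^4&0.073&1.1\cdot10^{-17}&2.7\cdot10^{12}&0.0032\,n
\end{array}
\]

For $a>10^4$ take $t=\sqrt a/10>10$ and use $\mu_a\le800k/a$. Then
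\[
\mu_at\le0.8k,\qquad\frac{\mu_at^2}{2k}\le4,\qquad t\lambda_\ell\le0.01k,\qquad\frac{25t^2}{8m}\le0.2.
\]
Here we used the second bound of Lemma~\ref{lem:load}, and $a<n\le5.01m$. It follows that
\[
\EE\varphi_\ell(s_\ell)\le t^{1-k}e^{0.81k+4.2}\le67\,t\,(2.25/t)^{41}\le10^{-15}t^{-8}=10^{-7}a^{-4}.
\]
These secants contribute less than $10^{-10}n$. So all secants of modulus at least $4$ contribute less than $0.008\,n$. Adding \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} proves Proposition~\ref{prop:cost}.\qed

\section{An explicit construction for $n\le k(k-3)$}\label{sec:explicit}

In this section $k\ge37$, and we prove Theorem~\ref{thm:small}.

\subsection{The case $n<2k$}

Here only diagonals can cause trouble. As in the treatment of very large $k$ in \cite{KNS1}, we leave out squares centred on the main diagonals.

\begin{proposition}\label{prop:verydense}
If $k\le n<2k$, then $f_k(n)=kn$.
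\end{proposition}

\begin{proof}
Put $r=n-k$. We may assume that $1\le r\le k-1$. Secants of modulus at least $2$ have at most $k$ grid points. So it suffices to find an $r$-regular set with at least $r-d$ points on each diagonal of length $n-d$, and take its complement.

If $k$ is even, start with the central $r\times r$ square. If $k$ is odd and $r\ge3$, start with the central $(r+1)\times(r+1)$ square and remove a queens configuration from it. If $k$ is odd and $r\le2$, start with the two squares $[0,r)^2$ and $[r,2r)\times[n-2r,n-r)$.

In each case the diagonal condition holds, and every row and column used has exactly $r$ points. The unused rows and columns are equal in number, and there are at least $r$ of each. Fill them with a cyclic band of width $r$.
\end{proof}

\subsection{The staircase construction}

From now on let $2k\le n\le k(k-3)$. The basic idea is to write the word $0,1,\dots,n-1$ a total of $k$ times and to cut the result into rows of length $k$. Each copy becomes a monotone staircase, and most lines meet a staircase at most once. A line of slope $1$ can meet it twice where it changes rows. We insert and delete a few letters so that these double meetings fall on different lines. Put
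\[
q=k-1,\qquad g=\gcd(n,q),\qquad j_*=\frac{3k-25}4.
\]

\begin{lemma}[Offsets]\label{lem:offsets}
There are integers $e_0,\dots,e_{k-1}$ with $e_0=e_{k-1}=0$ and the following properties, where $\eps_j=e_j-e_{j-1}$ for $1\le j\le k-1$.
\begin{enumerate}
\item[(a)] The numbers $jn+e_j$ are distinct modulo $q$ for $0\le j\le k-2$, and also for $1\le j\le k-1$.
\item[(b)] We have $|e_i-e_j|\le k-2$ for all $i,j$, and $-2\le\eps_j\le4$ for all $j$.
\item[(c)] If $\eps_j>0$, then $j_*\le j\le k-7$. The positive $\eps_j$ sum to $g-1$, and all but possibly the last equal $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g=1$, take $e_j=0$. Otherwise arrange $0,\dots,g-1$ in a cycle as follows: first the multiples of $4$ below $g-1$ in increasing order, then $g-1$, and then the remaining numbers in decreasing order. Every downward step is $1$ or $2$, and there are $\lceil(g-1)/4\rceil$ upward steps.

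Repeat each entry $q/g$ times to get a $q$-periodic sequence. Index it so that the last upward step arrives at $j=k-7$, and subtract a constant so that $e_0=0$. The first upward step arrives at an index at least
\[
k-7-\frac{g-2}4\cdot\frac qg\ge k-7-\frac{k-3}4=j_*.
\]
This proves (b) and (c).

Suppose that $in+e_i\equiv jn+e_j\pmod q$. Reducing modulo $g$ gives $e_i=e_j$, so $i$ and $j$ lie in the same run of $q/g$ consecutive residues modulo $q$. Also $q\mid(i-j)n$, so $q/g$ divides $i-j$. Hence $i\equiv j\pmod q$, which proves (a).
\end{proof}

We also put $e_{-1}=0$ and $\eps_0=0$.

\begin{construction}[Staircases]\label{con:stairs}
For $0\le j\le k-1$, form a word $B_j$ from $0,1,\dots,n-1$ as follows.
\begin{itemize}
\item If $\eps_j>0$, insert the \emph{extra} letters $0,\dots,\eps_j-1$ immediately after the letter $k-1$.
\item If $\eps_j<0$, delete $|\eps_j|$ letters. As $j$ increases, the deleted letters are taken successively from the sequence $0,1,2,3,0,1,2,3,\dots$.
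\end{itemize}
Number the positions of the concatenation $B_0B_1\cdots B_{k-1}$ from $0$. A letter $x$ in position $t$ gives the point $(x,\lfloor t/k\rfloor)$. Let $S$ be the set of these points.
\end{construction}

By Lemma~\ref{lem:offsets}(c), the inserted letters and the deleted letters are both the first $g-1$ terms of $0,1,2,3,0,\dots$. So every letter occurs exactly $k$ times. Equal letters in the same word are exactly $k$ positions apart. Equal letters in different words are separated by the letters $k,\dots,n-1$ if they are at most $3$, and by at least $n-5$ letters otherwise. Thus no point is repeated, and $S$ is a $k$-regular subset of $\cG_n$.

The points given by extra letters are called \emph{extra}, and the others \emph{ordinary}. The ordinary points of $B_j$ form the \emph{staircase} $Z_j$. Along $Z_j$, the coordinate $x$ strictly increases and $y$ does not decrease. Extra points have $x\le3$, so a generic line contains at most four of them.

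The word $B_j$ starts in row $h_j=\lfloor(jn+e_{j-1})/k\rfloor$, and its extra points lie in rows $h_j+1$ and $h_j+2$. By Lemma~\ref{lem:offsets}(b) and $n\ge2k$,
\begin{equation}\label{eq:rows}
\frac{jn}k-2<h_j<\frac{jn}k+1,\qquad h_j-h_i\ge2(j-i)-1\quad(i<j).
\end{equation}

An ordinary letter $x$ of $B_j$ has position $jn+x+e$, where its \emph{offset} $e$ lies between $e_{j-1}$ and $e_j$. An extra letter $x$ has position $jn+x+e_{j-1}+k$. Put $\omega(x,y)=ky-x$. Then a point of $B_j$ satisfies
\begin{equation}\label{eq:omega}
\omega=jn+e-\theta\ \text{ if it is ordinary},\qquad\omega=jn+e_{j-1}+k-\theta\ \text{ if it is extra},
\end{equation}
for some $0\le\theta\le k-1$. In particular, $\omega$ varies by at most $k+3$ on $Z_j$. Also, points $P$ of $B_i$ and $Q$ of $B_j$ satisfy
\begin{equation}\label{eq:spread}
n(j-i)\le\omega(Q)-\omega(P)+\begin{cases}2k-3,&\text{if both are ordinary},\\3k-3,&\text{in general}.\end{cases}
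\end{equation}

\subsection{Intersections with lines}

\begin{proposition}\label{prop:stairs}
The set $S$ of Construction~\ref{con:stairs} has at most $k$ points on every line.
\end{proposition}

\begin{proof}
Let $\ell$ be a generic secant with direction $(u,v)$ and modulus $a$. If $a\ge n/k$, then $\ell$ has at most $k$ grid points. So assume that $a<n/k$, which implies $a\le k-4$. From one grid point of $\ell$ to the next, $\omega$ increases by $kv-u$.

\medskip\noindent\textbf{Case 1: $u<0$ or $v\ge2$.}
The line meets each staircase at most once. For $u<0$ this follows from monotonicity, and otherwise from $kv-u\ge k+4$. So it suffices to show that $\ell$ misses at least as many staircases as it has extra points.

Let $(x,y)$ be the leftmost extra point on $\ell$, and let it come from $B_j$. There are at most $4-x$ extra points on $\ell$. If $u<0$, then every grid point of $\ell$ has height at most $y+xv<(j+x)n/k+3$. By \eqref{eq:rows}, $\ell$ misses $Z_i$ for all $i\ge j+x+3$. Since $j\le k-7$, there are at least $4-x$ such staircases. If $u>0$, then every grid point of $\ell$ has height at least
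\[
y-3v>(j-3)n/k-1>h_4,
\]
because $j\ge j_*>21$. So $\ell$ misses $Z_0,\dots,Z_3$.

\medskip\noindent\textbf{Case 2: $v=1$ and $u\ge3$.}
On the grid points of $\ell$, the value of $\omega$ varies by at most $(k-u)(n-1)/u<nk/u-n$. If $\ell$ meets $Z_i$ and $Z_j$, then \eqref{eq:spread} gives $j-i<k/u$. So $\ell$ meets at most $\lceil k/u\rceil$ staircases, each in at most $1+\lfloor(k+3)/(k-u)\rfloor$ points.

For $u\le k/3$ this gives $|S\cap\ell|\le2\lceil k/3\rceil+4\le k$. For $k/3<u\le k-4$ it gives $|S\cap\ell|\le3(k+7)/4+4\le k$.

\medskip\noindent\textbf{Case 3: $(u,v)=(2,1)$.}
Each word gives at most two points of $\ell$. Indeed, the rightmost of three such points would have $x\ge4$, and so would be ordinary. By \eqref{eq:omega}, its value of $\omega$ would exceed that of the leftmost by at most $k+3<2(k-2)$, which is impossible.

Let $i$ and $j$ be the smallest and largest indices of words that give a point of $\ell$. We may assume that $i<j$. Let $\delta\in\{0,1,2\}$ be the number of the words $B_i,B_j$ that give two points. Then $|S\cap\ell|\le2(j-i)+\delta$. Apply \eqref{eq:spread} to the rightmost point of $\ell$ from $B_i$ and the leftmost from $B_j$. As $\ell$ has at most $(n+1)/2$ grid points, we get
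\[
n(j-i)\le(k-2)\Big(\frac{n-1}2-\delta\Big)+3k-3.
\]
Consequently,
\[
|S\cap\ell|\le k-2+\delta+\frac{5k-4-2\delta(k-2)}n.
\]
For each of the three values of $\delta$ this is less than $k+1$, because $n\ge2k$.

\medskip\noindent\textbf{Case 4: $(u,v)=(1,1)$.}
Write $\ell$ as $x-y=c$. Between consecutive points of $Z_j$, the height rises by at most $1$, and it cannot rise twice in succession. So $x-y$ is nondecreasing along $Z_j$, and $\ell$ meets $Z_j$ at most twice. If it does so twice, we call the two points $(x-1,y-1)$ and $(x,y)$ a \emph{double}.

We have $x-y\ge-h_j$ on $Z_j$, and $x-y\le0$ on $Z_{k-1}$. The line $x=y$ meets each of $Z_0$ and $Z_{k-1}$ in just one point.

Call a double of $Z_j$ \emph{regular} if both its letters have offset $e_j$. Then $jn+x+e_j=ky$, so
\[
c\equiv-(jn+e_j)\pmod q.
\]
If $c\ne0$, then $\ell$ misses $Z_0$ or $Z_{k-1}$, and by Lemma~\ref{lem:offsets}(a) it contains at most one regular double. If $c=0$, a regular double would need $j\in\{0,k-1\}$, so there is none. In either case $\ell$ has at most $k$ points of $S$, unless it contains an extra point or an irregular double. Irregular doubles are of two types.

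\emph{Type I: $\eps_j<0$, and a letter larger than $x$ was deleted from $B_j$.} Then $x\in\{1,2\}$ and $y-1=h_j$, so $c\in\{-h_j,1-h_j\}$. A letter at least $2$ was deleted, which forces $g\ge4$ and $j\ge2$. Since $g$ divides the positive number $n-2q$, we have $n\ge2k+2$. So all words have length at least $2k$, and $h_{i+1}\ge h_i+2$ for all $i$. Thus $\ell$ contains at most one double of type I. If it contains one, then $c<-h_1$, and $\ell$ misses $Z_0$ and $Z_1$.

\emph{Type II: $\eps_j>0$ and $x\le k$.} Then $j_*\le j\le k-7$ and $c\le k-1-h_j$.

Regular doubles and doubles of type I together account for at most two doubles on $\ell$. There are three possibilities.
\begin{itemize}
\item Suppose that $\ell$ has no extra point and no double of type II. We may assume that it has a double of type I, and then $|S\cap\ell|\le(k-2)+2=k$.

\item Suppose that $\ell$ has a double of type II but no extra point. Let $j$ be the largest index of such a double. By \eqref{eq:rows}, $\ell$ misses $Z_i$ whenever $j-i\ge(k+1)/2$. So it misses at least $j-k/2$ staircases, and it has at most $j-j_*+1$ doubles of type II. Hence
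\[
|S\cap\ell|\le\Big(\frac{3k}2-j\Big)+(j-j_*+1)+2=\frac{3k+37}4\le k.
\]

\item Suppose that $\ell$ has an extra point, from $B_j$ say. Then $c\le2-h_j$, so by \eqref{eq:rows} it misses $Z_i$ for all $i\le j-2$. It has at most $k-6-j_*$ doubles of type II. Hence
\[
|S\cap\ell|\le(k-j_*+1)+(k-6-j_*)+2+4=\frac{k+27}2\le k.\qedhere
\]
\end{itemize}
\end{proof}

Propositions~\ref{prop:verydense} and~\ref{prop:stairs} prove Theorem~\ref{thm:small}. Together with Theorem~\ref{thm:large}, this proves Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:conclusion}

One would like to know that $f_k(n)=kn$ for all $n\ge k\ge3$. By Theorems~\ref{thm:six} and~\ref{thm:main}, any exception has $k\le40$ and $n<n_0$. We have not been able to exclude these cases.

Most of the cost in Section~\ref{sec:cost} comes from the diagonals, and their expected load $5k/7$ is close to the best possible. To see this, suppose that a $k$-regular set has at most $h$ points on every diagonal. For a uniformly random point of the set, $x+y$ and $x-y$ each have variance at least $((kn/h)^2-1)/12$. The two variances sum to $(n^2-1)/3$, so $h>k/\sqrt2$. This differs from $5k/7$ by about one per cent. A much lower threshold for $k$ therefore seems to need an initial set whose diagonal counts fluctuate less than Poisson variables, or a repair that still works when most switchings are blocked.

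For $k=2$ the secants of large modulus are no longer negligible, as explained in \cite{six}, and the asymptotic behaviour of $f_2(n)$ remains open.

\end{document}
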